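\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}

\newcommand{\GG}{\mathcal G}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\bN}{\mathbf N}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\la}{\Lambda}
\newcommand{\mg}{\upsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\par\noindent{\em #1.}\ }
\newcommand{\fin}{\hfill$\Box$\par\medskip}
\newcommand{\finr}{\hfill$\diamond$\par\medskip}

\begin{document}

\title{A short proof of the Kingman limit\\ for the spatial $\la$-coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Limic and Sturm (2006) determined when a spatial $\la$-coalescent comes
down from infinity, showed that it then does so uniformly in the
underlying graph, and proved that on large tori of dimension $d\ge3$ it
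converges to the Kingman coalescent. We give short, self-contained proofs
of these results. The limit theorems follow from one generator
computation, in which a test function is corrected by the Green function
of the torus. The error is polynomial in the number of blocks, so the same
computation also controls the system started from infinitely many blocks.
No results on meeting times or on the density of coalescing walks are
used, and the moment condition on the migration is removed.
\end{abstract}

\noindent{\em AMS Subject Classification.} Primary 60J25, 60K35.

\noindent{\em Key words and phrases.} $\la$-coalescent, structured
coalescent, coming down from infinity, perturbed test function.

\section{Introduction}

The {\em $\la$-coalescent} of Pitman \cite{Pit} and Sagitov \cite{Sag} is a
random partition whose blocks merge as time passes. It is specified by a
finite measure $\la$ on $[0,1]$: while $b$ blocks are present, any given
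$k$ of them, $2\le k\le b$, merge into one at rate
\[
\lambda_{b,k}:=\int_{[0,1]}x^{k-2}(1-x)^{b-k}\,\la(dx).
\]
We assume that $\lambda:=\lambda_{2,2}=\la([0,1])$ is positive. The choice
$\la=\delta_0$ gives the Kingman coalescent \cite{Kin}. Blocks are lost at
the mean rate
\[
\gamma_b:=\sum_{k=2}^b\binom bk(k-1)\lambda_{b,k},
\]
and Schweinsberg \cite{Sch} proved that, if $\la(\{1\})=0$, infinitely many
blocks are reduced to finitely many if and only if
\begin{equation}\label{Edown}
\sum_{b\ge2}\frac1{\gamma_b}<\infty .
\end{equation}

In the {\em spatial $\la$-coalescent} of Limic and Sturm \cite{LS}, the
blocks move on a finite graph $\GG$ as independent Markov chains with jump
rate $1$, and the blocks at each site merge as in a $\la$-coalescent.
Limic and Sturm showed that (\ref{Edown}) is still the criterion for coming
down from infinity, and bounded the time of descent independently of $\GG$
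(Proposition 11 and Theorem 12; we refer to the arXiv version of
\cite{LS} throughout). This led to their main result, Theorems 13 and 19.
On a large torus of dimension $d\ge3$, with time measured in units of the
volume, the partition of a finite sample and the number of blocks of the
infinite system both converge to their Kingman counterparts.

Their proof of the limit theorems has two separate parts. For a finite
sample one shows that the times between mergers are nearly exponential and
that the blocks are far apart after each merger. For the infinite system
one needs a density bound of the kind found by Bramson and Griffeath
\cite{BG}. In both parts the essential estimates are taken from Cox
\cite{Cox} and from Greven, Limic and Winter \cite{GLW}. Heuer and Sturm
\cite{HS} later treated finite samples in dimension two. For walks that
coalesce as soon as they meet, other methods have since appeared. Oliveira
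\cite{Oli} develops quantitative exponential approximations for hitting
times, and Chen, Choi and Cox \cite{CCC} pass through the dual voter model.
Closest to our approach is that of Beltr\'an, Chavez and Landim \cite{BCL},
who identify the limit by a martingale problem. Their argument requires a
replacement lemma and again builds on the estimates of \cite{Cox}.

Our main goal, in Section \ref{ASY}, is to replace both parts by a single
elementary estimate, Proposition \ref{Pkey}. We add a Green function term
to a function of the partition and apply the generator. The result is the
Kingman generator plus an error involving at most four independent walks at
a time, and the limiting rate is read off from a linear equation. This is
an instance of the perturbed test function method, which goes back to Kurtz
\cite{Kur}. On a torus of side $2N+1$ the estimate controls the mean number
of blocks for samples of size $N^{1/7}$, and splitting the infinite system
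into such samples gives the density bound in a few lines (Lemma
\ref{Ltight}). Repeated splitting and halving is an idea from \cite{BG},
and small systems are also used in \cite{Oli} to control the early stage of
a large one. All that we need about the migration follows from one Fourier
bound, which holds without the $d+2$ moments assumed in \cite{LS}.

To make the proof complete we first construct the process in Section
\ref{CON}, prove the criterion (\ref{Edown}) in Section \ref{CDI} without
appealing to \cite{Sch}, and prove the uniform bound in Section \ref{UNI}.
These sections streamline known ideas. Convexity in the number of blocks is
used in \cite[Lemma 7]{LS}, and is combined with a differential inequality
by Johnston, Kyprianou and Rogers \cite{JKR}. The resulting bound is a
version of the speed function of Berestycki, Berestycki and Limic
\cite{BBL}. Foucart \cite{Fou} gave a martingale proof of Schweinsberg's
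theorem based on the partial sums in (\ref{Edown}).

The only results we use without proof are Dynkin's formula for finite
Markov chains, Fourier inversion on a finite group, and the standard
criterion for convergence in the Skorokhod space.

\section{Construction of the process}\label{CON}

Let $\GG$ have $\mg$ sites. We number the initial blocks and identify them
with the singletons $\{1\},\{2\},\dots$. Write $\PP_n$ for the set of
partitions of $[n]=\{1,\dots,n\}$, and $\#\pi$ for the number of blocks of
$\pi$. We use the usual Poisson construction \cite{Pit,LS}, with each block
represented by its least element in the manner of \cite{DK}.

Let $X_1,X_2,\dots$ be independent migration chains started at the initial
positions of the blocks. Let $P_x$ be the law of a random subset of $\bN$
that contains each integer independently with probability $x$. Attach to
each site an independent Poisson process of points $(t,U)$ with intensity
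\[
dt\otimes\Big(\la(\{0\})\sum_{i<j}\delta_{\{i,j\}}
+\int_{(0,1]}P_x\,x^{-2}\la(dx)\Big).
\]
At time $t$ a block $A$ is located at $X_{\min A}(t)$. At a point $(t,U)$
attached to the site $z$, all blocks at $z$ whose least element is in $U$
merge.

For the first $n$ blocks only the points with $|U\cap[n]|\ge2$ matter.
These arrive at a finite rate, so the rule defines a Markov chain with the
required rates; this is also true if $\GG=\bZ^d$. Let $\Pi_n(t)\in\PP_n$ be
its partition. The chains are consistent in $n$, and so define the process
started from infinitely many blocks. Its partition $\Pi(t)$ satisfies
$\#\Pi_n(t)\uparrow\#\Pi(t)$. Let $\FF_t$ be the history of the partition
and the positions up to time $t$. Given $\FF_t$, the blocks present at time
$t$ evolve as a new spatial $\la$-coalescent.

Two consequences will be used. First, since
$\lambda_{b,k}=\lambda_{b+1,k}+\lambda_{b+1,k+1}$, the restriction of the
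process to any finite group of initial blocks is again a spatial
$\la$-coalescent. If the initial blocks are split into groups, then
$\#\Pi(t)$ is at least the number of blocks in any one restriction, and at
most the sum of these numbers. Second, two given blocks at the same site
are united at rate $\lambda$. The total rate of mergers is therefore at
most $\lambda$ times the number of pairs of blocks sharing a site, and
\begin{equation}\label{Emerge}
P[\Pi_n(s)\ne\Pi_n(t)]\le\lambda\sum_{i<j\le n}\int_s^t
P[X_i(u)=X_j(u)]\,du,\qquad s\le t.
\end{equation}

\section{Coming down from infinity}\label{CDI}

Set $\gamma_0=\gamma_1=0$, and let $\gamma(y)$, $y\ge0$, be the piecewise
linear interpolation of $(\gamma_b)_{b\ge0}$.

\begin{Lemma}\label{Lgamma}
The function $\gamma$ is nondecreasing and convex, and the sequence
$\gamma_b/(b(b-1))$, $b\ge2$, is nonincreasing.
\end{Lemma}
\pf{Proof}
By the binomial theorem, $\gamma_b=\int(bx-1+(1-x)^b)x^{-2}\la(dx)$, where
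integrands are extended to $x=0$ by continuity. Hence
\[
\beta_b:=\gamma_{b+1}-\gamma_b=\int\frac{1-(1-x)^b}{x}\,\la(dx)
=\sum_{j=0}^{b-1}\int(1-x)^j\la(dx).
\]
The terms of the last sum are nonnegative and nonincreasing in $j$. So
$\beta_b$ is nonnegative and nondecreasing, while $\beta_b/b$ is
nonincreasing. Finally, $\gamma_b/\binom b2$ is the average of $\beta_j/j$
over $1\le j<b$ with weights $j$, so it is nonincreasing too.
\fin

If there are $M$ blocks in all, $b_z$ of them at the site $z$, then by
convexity the mean rate at which blocks are lost is
\begin{equation}\label{Edrift}
\sum_{z\in\GG}\gamma_{b_z}\ge\mg\,\gamma(M/\mg).
\end{equation}

\begin{Proposition}\label{Pcdi}
(i) Suppose that (\ref{Edown}) holds, and define $\rho(t)\in(1,\infty)$ by
$\int_{\rho(t)}^\infty dy/\gamma(y)=t$. Then for every initial
configuration,
\[
E[\#\Pi(t)]\le\mg\,\rho(t)<\infty,\qquad t>0.
\]
(ii) Suppose that (\ref{Edown}) fails, $\la(\{1\})=0$ and
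$\#\Pi(0)=\infty$. Then almost surely $\#\Pi(t)=\infty$ for all $t$.
\end{Proposition}
\pf{Proof}
(i) The function $\rho$ is well defined since $\gamma(y)=\lambda(y-1)$ on
$[1,2]$. By (\ref{Edrift}) and Jensen's inequality,
$u(t):=E[\#\Pi_n(t)]/\mg$ satisfies $u'\le-\gamma(u)$. Thus either
$u(t)\le1$ or $\int_{u(t)}^{u(0)}dy/\gamma(y)\ge t$. In both cases
$u(t)\le\rho(t)$. Now let $n\to\infty$.

(ii) Assume first that $\la$ is carried by $[0,1/2]$, and put
$\varphi(M):=\sum_{j=2}^M1/\gamma_j$. Suppose that there are $M$ blocks, and
that $k$ of the $b$ blocks at some site merge. By Lemma \ref{Lgamma}, this
lowers $\varphi$ by at most
\[
\frac{M(M-1)}{\gamma_M}\sum_{j=M-k+2}^M\frac1{j(j-1)}
=\frac{(M-1)(k-1)}{\gamma_M\,(M-k+1)}\le\frac{b\,k}{\gamma_b\,(b-k+1)} .
\]
So the mergers at this site lower $\varphi$ at a mean rate of at most
\[
\frac b{\gamma_b}\sum_{k=2}^b\binom b{k-1}\lambda_{b,k}
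\le\frac b{\gamma_b}\int\frac{1-(1-x)^b}{x(1-x)}\,\la(dx)
\le\frac{2b\beta_b}{\gamma_b}\le8,
\]
where we used $\beta_b\le2\gamma_b/(b-1)$, again from Lemma \ref{Lgamma}.
The nonnegative variable $\varphi(n)-\varphi(\#\Pi_n(t))$ therefore has mean
at most $8\mg t$. By Markov's inequality, for $n>j$,
\[
P[\#\Pi(t)\le j]\le P[\#\Pi_n(t)\le j]\le\frac{8\mg t}{\varphi(n)-\varphi(j)},
\]
and this tends to $0$ as $n\to\infty$. Since $\#\Pi(t)$ is monotone in $t$,
the claim follows.

For general $\la$, the Poisson points with $x>1/2$ arrive at a finite rate.
Between them the process is governed by the restriction of $\la$ to
$[0,1/2]$. This measure is zero or violates (\ref{Edown}), so the number of
blocks stays infinite. At such a point each least element avoids $U$
independently with probability $1-x>0$, so infinitely many blocks remain.
\fin

We write $K_\pi$ for the non-spatial Kingman coalescent started from $\pi$,
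and $K_n$ and $K$ for those started from the singletons of $[n]$ and of
$\bN$. In this case $\mg=1$ and $\gamma(y)\ge(y-1)^2/2$ for $y\ge1$, so part
(i) gives
\begin{equation}\label{Eking}
E[\#K_\pi(t)]\le1+2/t\qquad\text{for every }\pi .
\end{equation}

\section{Uniform bounds}\label{UNI}

For $k\ge2$ let $T^{(k)}:=\inf\{t\ge0:\#\Pi(t)\le k\mg\}$. The following is
Theorem 12 of \cite{LS}, with the same constants.

\begin{Theorem}\label{Tuniform}
Suppose that (\ref{Edown}) holds. For every finite graph, migration kernel
and initial configuration,
\[
E[T^{(k)}]\le\sum_{b=k}^\infty\frac1{\gamma_b}+\frac k{\gamma_k},
\]
and the right side tends to $0$ as $k\to\infty$.
\end{Theorem}
\pf{Proof}
The function $h(y):=\int_0^y dw/\gamma(w\vee k)$ is nonnegative, concave,
and bounded by the right side. If there are $M>k\mg$ blocks, then by
concavity a loss of $j$ blocks lowers $h(M/\mg)$ by at least
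$j/(\mg\gamma(M/\mg))$. By (\ref{Edrift}), the process
$h(\#\Pi_n(t)/\mg)$ has drift at most $-1$ until the first time
$T^{(k)}_n$ at which $\#\Pi_n\le k\mg$. Dynkin's formula gives
$E[T_n^{(k)}\wedge t]\le\sup h$. Let $t\to\infty$, and then use
$T_n^{(k)}\uparrow T^{(k)}$. Finally, $k/\gamma_k\to0$ because the sequence
$1/\gamma_k$ is nonincreasing and summable.
\fin

Together with Proposition \ref{Pcdi}, this shows that if $\la(\{1\})=0$ and
$\#\Pi(0)=\infty$, then the process stays infinite exactly when
$E[T^{(2)}]=\infty$. Thus we also have all of \cite[Proposition 11]{LS}.

\section{Limit theorems on large tori}\label{ASY}

From now on the setting is as follows.
\begin{itemize}
\item The graph is the torus $T^N=[-N,N]^d\cap\bZ^d$, with addition modulo
$2N+1$ and with $d\ge3$ fixed. Its volume is $V:=(2N+1)^d$.
\item The migration is the projection to $T^N$ of a rate $1$ random walk on
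$\bZ^d$, whose step distribution $\tilde p$ has a support that generates
the group $\bZ^d$.
\end{itemize}
We write $\Pi^N$ and $\Pi^N_n$ for the partition processes on $T^N$. The
difference of two independent walks jumps at rate $2$ with step
distribution $\hat p(x):=(\tilde p(x)+\tilde p(-x))/2$. Denoting
convolution powers by $\hat p_k$, set
\[
G:=\sum_{k\ge0}\hat p_k(0),\qquad\kappa:=\frac2{G+2/\lambda}.
\]
For processes, $\Rightarrow$ means convergence in law in the Skorokhod
topology. The next two theorems correspond to Proposition 14, Theorem 13
and Theorem 19 of \cite{LS}.

\begin{Theorem}\label{Tfinite}
Fix $n$ and let $N\to\infty$.

\noindent(i) If the mutual distances on $T^N$ of the $n$ initial positions
tend to infinity, then
\[
(\Pi^N_n(tV))_{t\ge0}\Rightarrow(K_n(\kappa t))_{t\ge0}.
\]
(ii) Suppose that the initial positions are points of $\bZ^d$ that do not
depend on $N$. Let $\xi:=\lim_{t\to\infty}\Pi_n^{\bZ^d}(t)$ be the final
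partition of the coalescent on $\bZ^d$ started from these points. If
$s_N\to\infty$ and $s_N/V\to0$, then
\[
(\Pi^N_n(s_N+tV))_{t\ge0}\Rightarrow(K_\xi(\kappa t))_{t\ge0}.
\]
Moreover, $(\Pi^N_n(tV))_{t\ge a}\Rightarrow(K_\xi(\kappa t))_{t\ge a}$ for
every $a>0$.
\end{Theorem}

\begin{Theorem}\label{Tinfinite}
Suppose that (\ref{Edown}) holds, and that $\Pi^N$ starts with at least one
block, possibly infinitely many, at every site. Then for every $a>0$, as
$N\to\infty$,
\[
(\#\Pi^N(tV))_{t\ge a}\Rightarrow(\#K(\kappa t))_{t\ge a}.
\]
\end{Theorem}

\pf{Remark}
Three details differ from the wording in \cite{LS}.

(a) Theorem 13 there is stated on $[0,\infty)$ without the delay $s_N$,
although its proof restarts the process at time $N^{3/2}$. Some delay is
necessary: Skorokhod convergence implies convergence at $t=0$, and for
$n\ge2$ the partition $\xi$ differs from $\Pi_n^N(0)$ with positive
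probability.

(b) The constant $G$ is written there with $\tilde p$ in place of $\hat p$.
The two agree for symmetric walks. In general the symmetrized kernel is the
correct one, as the proof below shows.

(c) Our condition on the support is how we read ``purely
$d$-dimensional''. If the support only spans $\bR^d$, it generates
$A\bZ^d$ for an integer matrix $A$. On the tori where the walk is
irreducible, $A$ acts as an automorphism, so Lemma \ref{Lwalk} and all that
follows still hold. On the other tori some blocks can never meet.
\finr

Below, $c$ and $C$ are positive constants that depend only on $\tilde p$
and $\lambda$, and may change from line to line. Let $p_t$ and $q_t$ be the
laws on $T^N$ at time $t$ of the walk and of the difference walk, both
started at $0$. Let $\Delta$ be the generator of the difference walk, and
define the even function
\[
g(x):=\int_0^\infty\big(q_t(x)-V^{-1}\big)\,dt,\qquad x\in T^N.
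\]

\begin{Lemma}\label{Lwalk}
For all $N\ge1$, $t\ge0$ and $x\in T^N$,
\begin{equation}\label{Eheat}
|p_t(x)-V^{-1}|+|q_t(x)-V^{-1}|\le C(1+t)^{-d/2}.
\end{equation}
Moreover, $g(0)\to G/2<\infty$ as $N\to\infty$, and
\[
\Delta g=V^{-1}-1_{\{0\}},\qquad|g|\le C,\qquad
\frac1V\sum_{x\in T^N}|g(x)|\le\frac CN .
\]
\end{Lemma}
\pf{Proof}
Let $\psi(\theta):=\sum_y\tilde p(y)(1-\cos\theta\cdot y)
=\frac12\sum_y\tilde p(y)|1-e^{i\theta\cdot y}|^2$. The function
$y\mapsto|1-e^{i\theta\cdot y}|$ is even and subadditive, and each
coordinate vector is a finite integer combination of points in the support
of $\tilde p$. Hence $|1-e^{i\theta_j}|^2\le C\psi(\theta)$ for each $j$,
and so $\psi(\theta)\ge c|\theta|^2$ on $[-\pi,\pi]^d$. At the frequencies
$\theta=2\pi k/(2N+1)$, $k\in T^N$, the Fourier coefficients of $p_t$ and
$q_t$ have moduli $e^{-t\psi(\theta)}$ and $e^{-2t\psi(\theta)}$. By Fourier
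inversion and comparison with a Gaussian integral, the left side of
(\ref{Eheat}) is at most
\[
\frac2V\sum_{k\in\bZ^d\setminus\{0\}}e^{-ct|k|^2/N^2}\le Ct^{-d/2}.
\]
It is also at most $2$, which proves (\ref{Eheat}).

Since $d\ge3$, the bound (\ref{Eheat}) is integrable. Hence $|g|\le C$ and
$\Delta g=\int_0^\infty\partial_tq_t\,dt=V^{-1}-1_{\{0\}}$. For fixed $t$,
$q_t(0)$ tends to the corresponding probability on $\bZ^d$, whose time
integral is $G/2$. So $g(0)\to G/2$ by dominated convergence. Finally,
splitting the integral at $t=N^2$,
\[
\frac1V\sum_x|g(x)|\le\frac{2N^2}V+C\int_{N^2}^\infty t^{-d/2}dt
\le CN^{2-d}\le\frac CN .
\]
\fin

Since $G\ge1$, we may and do take $N$ so large that $g(0)\ge1/4$. Define
$\kappa_N$ by
\begin{equation}\label{Ekappa}
\kappa_N=\lambda\,(1-\kappa_N\,g(0)).
\end{equation}
Then $\kappa_N=\lambda/(1+\lambda g(0))\in[c,\lambda]$ and
$\kappa_N\to\kappa$.

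For an unordered pair $e$ of distinct blocks of $\pi\in\PP_n$, let $\pi^e$
be the partition obtained by merging them, and put
$D_ef(\pi):=f(\pi^e)-f(\pi)$. The Kingman coalescent has generator
$Q=\sum_eD_e$ and semigroup $S_t=\exp(tQ)$. Both theorems rest on the
following comparison.

\begin{Proposition}\label{Pkey}
For all $n$, all initial positions, all $f:\PP_n\to[-1,1]$, and all
$s\ge N^2$ and $t\ge0$,
\[
E\,\Big|E\big[f(\Pi^N_n(s+tV))\,\big|\,\FF_s\big]
-S_{\kappa_Nt}f(\Pi^N_n(s))\Big|\le C(1+t)\,\frac{n^6}N .
\]
\end{Proposition}
\pf{Proof}
A state of the chain consists of a partition $\pi$ and positions
$\zeta=(\zeta_A)_{A\in\pi}$. Let $L$ be its generator. For $e=\{A,B\}$ put
$\zeta_e:=\zeta_A-\zeta_B$; the sign will not matter. Define
\[
Hf(\pi,\zeta):=\sum_eg(\zeta_e)\,D_ef(\pi),\qquad
R(\pi,\zeta):=\sum_e\sum_{e'\ne e}1_{\{\zeta_e=0\}}\,|g(\zeta_{e'})| .
\]

{\em Step 1.} We claim that $F:=f+\kappa_NHf$ satisfies
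\begin{equation}\label{Egen}
\Big|LF-\frac{\kappa_N}V\,Qf\Big|\le Cn^2R .
\end{equation}
Migration leaves $\pi$ unchanged and moves each $\zeta_e$ as a difference
walk. By Lemma \ref{Lwalk} its contribution to $LF$ is
\[
\kappa_N\sum_e\Delta g(\zeta_e)\,D_ef
=\frac{\kappa_N}V\,Qf-\kappa_N\sum_{e:\,\zeta_e=0}D_ef .
\]
Writing $L_{\rm c}$ for the coalescence part of $L$, we must therefore bound
\[
W:=L_{\rm c}F-\kappa_N\sum_{e:\,\zeta_e=0}D_ef .
\]
Let $r$ be the number of pairs $e$ with $\zeta_e=0$. If $r=0$, then $W=0$.

If $r=1$, the only possible merger is that of the one such pair $e$. It has
rate $\lambda$, and it changes $F$ by
\[
(1-\kappa_Ng(0))\,D_ef(\pi)
+\kappa_N\Big[Hf(\pi^e,\zeta)-\sum_{e'\ne e}g(\zeta_{e'})D_{e'}f(\pi)\Big].
\]
By (\ref{Ekappa}), $\lambda$ times the first term cancels the term
$\kappa_ND_ef$ in $W$. The positions after the merger are the old ones with
one member of $e$ deleted. Hence each of the two terms in the bracket is at
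most $2\sum_{e'\ne e}|g(\zeta_{e'})|=2R$ in absolute value, and
$|W|\le CR$.

If $r\ge2$, then $R\ge r(r-1)g(0)\ge r/4$. The total merger rate is at most
$\lambda r$ and $|F|\le Cn^2$, so $|W|\le Cn^2r\le Cn^2R$. This proves
(\ref{Egen}).

{\em Step 2.} Evaluate $R$ and $Hf$ at the state of the chain at a time
$u\ge N^2$. We claim that, for any function $f$ on $\PP_n$,
\begin{equation}\label{Esmall}
E[R]\le\frac{Cn^4}{NV},\qquad E|Hf|\le\frac{Cn^2}N\,\|f\|_\infty .
\end{equation}
Distinct blocks follow distinct walks $X_i$, so
\[
R\le\sum_{\{i,j\}\ne\{k,l\}}1_{\{X_i(u)=X_j(u)\}}\,|g(X_k(u)-X_l(u))|,
\]
where $\{i,j\}$ and $\{k,l\}$ range over the two-element subsets of $[n]$.
Each term involves at most four independent walks, and $p_u\le C/V$ by
(\ref{Eheat}). At the cost of a constant factor we may thus replace their
positions by independent uniform points. The two differences are then
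independent and uniform, because one of $k,l$ lies outside $\{i,j\}$. So
each term has mean at most $CV^{-2}\sum_x|g(x)|\le C/(NV)$. The second bound
follows in the same way from
$|Hf|\le2\|f\|_\infty\sum_{k<l}|g(X_k(u)-X_l(u))|$.

{\em Step 3.} For $s\le u\le s+tV$ put
\[
f_u:=S_{\kappa_N(s+tV-u)/V}f,\qquad F_u:=f_u+\kappa_NHf_u .
\]
Then $|f_u|\le1$, $|Qf_u|\le n^2$ and $\partial_uf_u=-\kappa_NQf_u/V$.
Applying (\ref{Egen}) to $f_u$, we get
\[
|(\partial_u+L)F_u|\le Cn^2R+\frac{\kappa_N^2}V\,|HQf_u| .
\]
By (\ref{Esmall}), the right side has mean at most $Cn^6/(NV)$ at time $u$.
Dynkin's formula, with each $F_u$ evaluated at the state at time $u$, now
gives
\[
E\,\big|E[F_{s+tV}\,|\,\FF_s]-F_s\big|\le Ctn^6/N .
\]
By (\ref{Esmall}), replacing $F_{s+tV}$ by $f_{s+tV}=f$ and $F_s$ by
$f_s=S_{\kappa_Nt}f$ costs at most $Cn^2/N$.
\fin

Because the error is polynomial in $n$, the proposition also bounds the
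number of blocks in the infinite system.

\begin{Lemma}\label{Ltight}
Suppose that (\ref{Edown}) holds. For any initial configurations and
$0<t\le1$,
\[
\limsup_{N\to\infty}E[\#\Pi^N(tV)]\le C/t .
\]
\end{Lemma}
\pf{Proof}
Let $m:=\lfloor N^{1/7}\rfloor$. For $n\le m$, apply Proposition \ref{Pkey}
to $f(\pi)=\#\pi/n$ and use (\ref{Eking}). This gives a constant $C_0$ such
that
\[
E[\#\Pi^N_n(N^2+tV)]\le1+\frac2{\kappa_Nt}+\frac{Cn^7}N\le\frac{C_0}t,
\qquad0<t\le1 .
\]
Any $M$ blocks can be split into at most $M/m+1$ groups of size at most
$m$. By the Markov property, for all $s>0$ and $0<t\le1$,
\begin{equation}\label{Esplit}
E[\#\Pi^N(s+N^2+tV)]\le\Big(\frac{E[\#\Pi^N(s)]}m+1\Big)\frac{C_0}t .
\end{equation}
For large $N$ we may use this with $2C_0/m$ in place of $t$. Setting
$\tau:=N^2+2C_0V/m$ and $u_j:=E[\#\Pi^N(1+j\tau)]$, we find that
\[
u_{j+1}-m\le\tfrac12(u_j-m).
\]
Proposition \ref{Pcdi} gives $u_0\le\rho(1)V$, so $u_J\le m+\rho(1)$ for
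$J:=\lceil\log_2V\rceil$. Since $1+J\tau+N^2=o(V)$, we can write
$tV=(1+J\tau)+N^2+t_NV$ with $t_N\le t$ and $t_N\to t$. One more
application of (\ref{Esplit}) bounds $E[\#\Pi^N(tV)]$ by
$(2+\rho(1)/m)C_0/t_N$, which tends to $2C_0/t$.
\fin

By monotonicity, it will be enough to treat finite-dimensional
distributions.

\begin{Lemma}\label{Lfdd}
In each assertion of Theorems \ref{Tfinite} and \ref{Tinfinite},
convergence of all finite-dimensional distributions implies convergence in
the Skorokhod topology.
\end{Lemma}
\pf{Proof}
Let $[a,\infty)$, $a\ge0$, be the time interval. The processes take values
in a discrete space. They satisfy the compact containment condition,
because $\PP_n$ is finite and a number of blocks is bounded by its value at
time $a$. By \cite[Chapter 3, Corollary 7.4 and Theorem 7.8]{EK}, it
suffices to show the following for each $T$: with probability tending to
$1$ as $N\to\infty$ and then $\delta\to0$, the jump times in $[a,T]$ are
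more than $\delta$ away from each other and from $a$.

Every jump lowers the number of blocks. So the jumps are separated in this
way if that number does not fall over $[a,a+\delta]$, and falls by at most
one over each interval $[a+j\delta,a+(j+2)\delta]$, $0\le j\le T/\delta$.
This event depends on finitely many times, so its probability converges to
that for the limit process. The latter tends to $1$ as $\delta\to0$, since
after time $a$ the limit makes finitely many jumps, each removing one
block.
\fin

\pf{Proof of Theorem \ref{Tfinite}}
Suppose that $\Pi^N_n(N^2)$ converges in law to some $\eta$, and let
$u^N_i/V\to t_i$, where $0<t_1<\dots<t_l$. Condition successively at the
times $u^N_{l-1},\dots,u^N_1,N^2$. Proposition \ref{Pkey} and
$\kappa_N\to\kappa$ give
\[
\big(\Pi^N_n(N^2),\Pi^N_n(u^N_1),\dots,\Pi^N_n(u^N_l)\big)\Rightarrow
\big(\eta,K_\eta(\kappa t_1),\dots,K_\eta(\kappa t_l)\big).
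\]
By Lemma \ref{Lfdd} it remains to show that, with probability tending to
$1$, $\Pi^N_n(N^2)=\Pi^N_n(0)$ in case (i), and
$\Pi^N_n(N^2)=\Pi^N_n(s_N)=\xi$ under a suitable coupling in case (ii).

(i) If $x_1,\dots,x_n$ are the initial positions, then by (\ref{Emerge}),
\[
P[\Pi^N_n(N^2)\ne\Pi^N_n(0)]\le\lambda\sum_{i<j}\int_0^{N^2}q_u(x_i-x_j)\,du .
\]
For fixed $u$ the integrand tends to $0$, since the distance from $x_i$ to
$x_j$ tends to infinity. For $u\le N^2$ it is at most $C(1+u)^{-d/2}$ by
(\ref{Eheat}). Dominated convergence applies.

(ii) Build the coalescents on $T^N$ and on $\bZ^d$ from the same walks and
the same Poisson processes at the sites of $[-N,N]^d$. They agree until one
of the $n$ walks leaves this box. Hence, for fixed $w\ge1$, we have
$\Pi^N_n(w)=\Pi_n^{\bZ^d}(w)$ with probability tending to $1$. By
(\ref{Emerge}) and (\ref{Eheat}), the probability of a merger on $T^N$
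between the times $w$ and $s_N\vee N^2$ is at most
\[
Cn^2\big(w^{-1/2}+(s_N\vee N^2)/V\big).
\]
Let $N\to\infty$ and then $w\to\infty$, noting that
$P[\Pi_n^{\bZ^d}(w)=\xi]\to1$.
\fin

\pf{Proof of Theorem \ref{Tinfinite}}
Put $Z_N(t):=\#\Pi^N(tV)$, and write $S_t$ also for the semigroup of the
Markov chain $\#K$. For $0<t<t'$ and bounded $f:\bN\to\bR$ we have
\begin{equation}\label{Emarkov}
E\,\Big|E[f(Z_N(t'))\,|\,\FF_{tV}]-S_{\kappa(t'-t)}f(Z_N(t))\Big|\to0 .
\end{equation}
To see this, restart the process at time $tV/2$. On the event
$\{Z_N(t/2)\le M\}$, Proposition \ref{Pkey} applies with $n\le M$ and
$s=tV/2$, which exceeds $N^2$ for large $N$. Since $\kappa_N\to\kappa$, the
contribution of this event tends to $0$. By Lemma \ref{Ltight} and the
monotonicity of $Z_N$, the probability of its complement vanishes as
$N\to\infty$ and then $M\to\infty$.

Now fix $t>0$ and $j\ge1$. For $0<\eps<t$, use (\ref{Emarkov}) between the
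times $\eps$ and $t$ to get
\[
\limsup_{N\to\infty}P[Z_N(t)\ge j]\le\sup_nP[\#K_n(\kappa(t-\eps))\ge j]
=P[\#K(\kappa(t-\eps))\ge j].
\]
For a lower bound, restrict $\Pi^N$ to $n$ initial blocks whose mutual
distances tend to infinity. By Theorem \ref{Tfinite}(i),
\[
\liminf_{N\to\infty}P[Z_N(t)\ge j]\ge P[\#K_n(\kappa t)\ge j].
\]
As $\eps\to0$ and $n\to\infty$, both bounds tend to
$P[\#K(\kappa t)\ge j]$. Hence $Z_N(t)$ converges in law to
$\#K(\kappa t)$. By (\ref{Emarkov}) and induction, all finite-dimensional
distributions converge, and Lemma \ref{Lfdd} completes the proof.
\fin

\end{document}
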